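\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{Borel Measurable Maximal Subgroups\\ of Lie Groups Are Closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the subgroups of a Lie group that are maximal among all proper subgroups, closed or not.
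In the first part, we prove that a dense Borel measurable (or Souslin) subgroup of a centerfree connected simple Lie group is either the whole group or is defined over a subfield of~$\R$ all of whose Cartesian powers have Hausdorff dimension zero.
This leads to a necessary and sufficient condition for a Souslin set to generate a connected Lie group.
In the second part, we deduce that every Borel measurable maximal subgroup of a Lie group is closed, and we determine these subgroups for compact Lie groups.
Measurability cannot be dropped: with the axiom of choice, every compact connected simple Lie group has a dense maximal subgroup.
This settles a conjecture of Antoneli, Forger and Gaviria.
\end{abstract}

\section{Introduction}

This paper deals with the maximal subgroups of a Lie group~$G$ in the group-theoretic sense: proper subgroups that lie in no other proper subgroup.
They are the point stabilizers of the primitive actions of~$G$ as an abstract group.
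Each of them is either closed or dense, and the two cases have had very different histories.

The closed case goes back to Lie.
Maximal subalgebras were classified by Dynkin~\cite{Dy}, and primitive subalgebras by Golubitsky and Rothschild~\cite{Go,GR}, Chekalov~\cite{Ch} and Komrakov~\cite{Ko}.
Antoneli, Forger and Gaviria~\cite{AFG} sorted the maximal closed subgroups of a compact Lie group into three types, called trivial, normal and normalizer type, and computed those of normalizer type in the classical groups.
The normal type, which includes the finite maximal closed subgroups, leads to hard problems in finite group theory.

The dense case is set aside in~\cite[Section~2]{AFG}.
The authors note that the obvious candidates, such as the groups $SO(3,K)$ over finitely generated fields~$K$, can always be enlarged by enlarging the field, and they conjecture that dense maximal Lie subgroups do not exist.
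For subgroups with countably many components this follows from a counting argument (Remark~\ref{rmk:lie}).
Without that restriction, every subgroup is a Lie subgroup, by a theorem of Yamabe~\cite{Ya}, and the conjecture asks whether maximal subgroups are automatically closed.
The difficulty is then that a dense subgroup has no evident reason to be defined over a proper subfield.

The closest earlier work concerns Hausdorff dimension.
Answering a question of Erd\H{o}s and Volkmann, Edgar and Miller~\cite{EM} and Bourgain~\cite{Bo} showed that a proper Borel subring of~$\R$ has dimension zero.
Edgar and Miller proved this even for all its Cartesian powers.
Lindenstrauss and de~Saxc\'e~\cite{LS} for $SU(2)$, and de~Saxc\'e~\cite{Sa2} in general, showed that a dense Borel measurable subgroup of a connected simple Lie group has dimension zero or full dimension.
This theorem says nothing about subgroups of dimension zero, and these have to be understood if one wants to exclude dense maximal subgroups.
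Dimension zero is a weak form of smallness, since a compact set of dimension zero may generate the whole group.

Our purpose is to deal with this remaining case and to draw the consequences.
Call a set \emph{thin} if all its Cartesian powers have Hausdorff dimension zero.
The results are as follows.
\begin{enumerate}[(1)]
\item A proper dense Souslin subgroup of a centerfree connected simple Lie group~$G$ is thin, and it lies in the group $G(K)$ of points over a thin subfield $K$ of~$\R$ (Theorem~\ref{theo:simple} and Corollary~\ref{cor:field}).
Thus the subfield subgroups considered in~\cite{AFG} contain all others.
This is a measurable counterpart of the theorem of Larsen and Pink~\cite{LP} on finite subgroups of algebraic groups.
\item A Souslin set generates a connected Lie group if and only if it generates a dense subgroup, generates the abelianization, and is not thin in any simple quotient (Theorem~\ref{theo:gen}).
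\item In any Lie group, every Souslin maximal subgroup is closed (Theorem~\ref{theo:closed}).
\item The Souslin maximal subgroups of a compact Lie group are exactly its maximal closed subgroups of trivial type and of normalizer type (Theorem~\ref{theo:compact}).
The normal type drops out, so for compact connected simple groups the known lists give a complete classification.
\item Every compact connected simple Lie group has a dense, non-measurable maximal subgroup (Theorem~\ref{theo:choice}).
\end{enumerate}
We do not classify the non-measurable maximal subgroups, and we add nothing to the classification of the finite maximal closed subgroups.

The main new tool is a word map $w\colon G^k\times G^k\to G$, with constants from any prescribed dense subgroup, that is not constant on any product of two sets of $2k+1$ points.
Such a map carries positive dimension from a Cartesian power of a subgroup into the subgroup itself, where de~Saxc\'e's theorem applies.
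Its construction is modeled on Bukh's random algebraic construction of graphs without large complete bipartite subgraphs~\cite{Bu}, with words in place of polynomials, and it is used through the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

Section~2 fixes the terminology.
Section~3 constructs the word maps, and Section~4 applies them to simple groups.
Section~5 passes to arbitrary Lie groups, and Section~6 treats compact groups and the role of the axiom of choice.

\section{General setup and basic notions}

Lie groups are assumed to be second countable, and $G_0$ denotes the connected one-component of~$G$.
We write $A^{k}$ for the $k$-th Cartesian power of a set~$A$, never for a product set, and $\dim_H$ for Hausdorff dimension with respect to any Riemannian metric.
\begin{center}
\emph{Convention: ``maximal subgroup'' means ``maximal among all proper subgroups''.}
\end{center}
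The subgroups studied in~\cite{AFG} will be called maximal closed subgroups.

A \emph{Souslin} set is a continuous image of a Borel subset of a Polish space.%
\footnote{We avoid the more common word ``analytic'', which has another meaning for subgroups. Likewise, ``Borel'' always refers to measurability.}
Every Borel set is Souslin.
An \emph{$s$-Frostman measure} is a compactly supported Borel probability measure that gives mass at most $Cr^s$ to every ball of radius~$r$, for some constant~$C$.
We use the following standard facts~\cite{Ke,Ma}.
\begin{enumerate}[(S1)]
\item Souslin sets are Haar measurable. They are stable under countable unions and intersections, finite products, and continuous images and preimages. In particular, a Souslin set generates a Souslin subgroup.
\item A measurable subgroup of positive Haar measure is open. This applies to Souslin subgroups of countable index.
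\item A homomorphism of Lie groups whose graph is Souslin is continuous.
\item A Souslin set $A$ with $\dim_H A>s>0$ contains the support of an $s$-Frostman measure. Conversely, the support of such a measure has dimension at least~$s$.
\end{enumerate}

\begin{remark} \label{rmk:borel}
A subgroup $M$ that is maximal among the proper Borel subgroups is maximal.
Indeed, $\langle M,g\rangle$ is Souslin for every $g$, so it suffices to see that a Souslin subgroup $H$ omitting an element $z$ lies in a Borel subgroup omitting~$z$.
By the first reflection theorem~\cite[35.10]{Ke}, there is a Borel set $B_1\supset H$ with $z\notin\langle B_1\rangle$.
Repeat this with $\langle B_1\rangle$, and so on, and take the union of the~$B_n$.
\end{remark}

\begin{remark} \label{rmk:lie}
Let $M$ be a proper dense Lie subgroup of~$G$ with countably many components.
Its Lie algebra is $\Ad(G)$-invariant, so $M_0$ is normal in~$G$, and $M_0\neq G_0$.
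For $g\notin M$, the group $\langle M,g\rangle$ is a countable union of cosets of~$M_0$.
It is therefore a larger proper Lie subgroup.
This proves the conjecture of~\cite{AFG} in its narrowest reading.
The argument gives nothing when $M/M_0$ is uncountable.
\end{remark}

\begin{definition}
A subset $A$ of a manifold is \emph{thin} if $\dim_H A^k=0$ for all $k\geqslant1$.
Otherwise it is \emph{thick}.
\end{definition}

\begin{lemma} \label{lem:thin}
The subgroup of a Lie group generated by a thin set and a countable set is thin.
The image of a thin set under a smooth map is thin, and so is a countable union of such images of one thin set.
The subfield of\/~$\R$ generated by a thin set is thin.
\end{lemma}
\begin{proof}
Let $A$ be the given thin set and $B$ the set to be shown thin.
In each case, every power $B^k$ is a countable union of images of subsets of powers of~$A$ under smooth maps.
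These are word maps with constants, products of the given maps, or tuples of rational functions over~$\Q$ away from their poles.
Smooth maps and countable unions preserve dimension zero.
\end{proof}

\begin{example}
For $i=0,1$, let $A_i\subset[0,1]$ consist of the numbers $\sum_n \epsilon_n2^{-n}$, $\epsilon_n\in\{0,1\}$, for which $\epsilon_n=0$ unless $j!\leqslant n<(j+1)!$ with $j\equiv i \bmod 2$.
Both sets are compact of dimension zero, while $A_0+A_1=[0,1]$.
So $A_0\cup A_1$ has dimension zero and is thick.
Additive subgroups of~$\R$ can behave in the same way~\cite{Yu}.
\end{example}

\section{Word maps on simple Lie groups}

In this section and the next, $G$ is a centerfree connected simple real Lie group of dimension~$d$, with Lie algebra~$\g$.
Fixing a basis of~$\g$, we identify $G$ with its adjoint group.
It is then a closed semialgebraic set of real $d\times d$ matrices of determinant~$1$, and the group operations are polynomial.

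For $z=(z_1,\ldots,z_l)\in G^l$, put $z_0=1$ and read the index of $z_r$ modulo $l+1$.
For $c=(c_1,\ldots,c_N)\in G^N$, define
\begin{equation} \label{eq:word}
W_c(z)~=~(z_1c_1z_1^{-1})\,(z_2c_2z_2^{-1})\cdots(z_Nc_Nz_N^{-1})~.
\end{equation}
The first lemma says that, as $c$ varies, the values of $W_c$ at distinct points vary independently.

\begin{lemma} \label{lem:indep}
Let $z^{(1)},\ldots,z^{(n)}$ be distinct points of\/~$G^l$, and let $N=M(l+1)nd$ with $M\geqslant1$.
Then the set of points at which the map
\[
\Psi\colon G^N\longrightarrow G^n~,\qquad \Psi(c)=\bigl(W_c(z^{(1)}),\ldots,W_c(z^{(n)})\bigr)
\]
fails to be a submersion is semialgebraic of codimension at least~$M$.
\end{lemma}
\begin{proof}
For $0\leqslant j\leqslant l$, let $\Delta_j\subset G^n$ be the conjugate of the diagonal subgroup by $(z^{(1)}_j,\ldots,z^{(n)}_j)$.
Then $\Psi$ is the multiplication map of the subgroups $\Delta_j$, taken in cyclic order.
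Let $\h\subset\g^n$ be generated by their Lie algebras.

We claim that $\h=\g^n$.
For $a\neq b$, the projection of $\h$ to the coordinates $a$ and $b$ contains the diagonal of $\g\oplus\g$, which is a maximal subalgebra.
It is larger than the diagonal, because $z^{(a)}_j\neq z^{(b)}_j$ for some~$j$ and $G$ is centerfree.
So it is all of $\g\oplus\g$.
Hence $\h$ contains elements with arbitrary $a$-th coordinate and vanishing $b$-th coordinate.
Take iterated brackets of such elements, one for each $b\neq a$.
Since $\g$ is perfect, they span the $a$-th summand of~$\g^n$, and the claim follows.

Next consider maps $(t_1,\ldots,t_p)\mapsto\gamma_1(t_1)\cdots\gamma_p(t_p)$, where each $\gamma_i$ is a one-parameter subgroup of some~$\Delta_j$.
Choose one that has rank $p$ at some point, with $p$ as large as possible.
The image of a small neighborhood of that point is a submanifold~$Y$ of dimension~$p$.
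The right-invariant vector fields coming from the $\Delta_j$ are tangent to~$Y$, since otherwise one more factor on the left would raise the rank.
Their brackets are then tangent to~$Y$ as well, so $p=nd$.

Suppose $M=1$.
The product~\eqref{eq:word} consists of $nd$ runs of $l+1$ factors.
Place $\gamma_i$ in the $i$-th run and set the other factors equal to~$1$.
This shows that $\Psi$ is a submersion at some point.
As $\Psi$ is real analytic and $G^N$ is connected, the critical set has empty interior.
Being semialgebraic, it has codimension at least~$1$.

For general~$M$, the map $\Psi$ is the pointwise product of $M$ such maps in disjoint sets of variables.
It is a submersion wherever one of them is.
Its critical set therefore lies in a product of $M$ sets of codimension at least~$1$.
\end{proof}

\begin{lemma} \label{lem:box}
Let $\Lambda$ be a dense subgroup of\/~$G$, let $k\geqslant1$ and put $m=2k+1$.
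There exist $N$ and $c\in\Lambda^N$ such that the map
\[
w=W_c\colon G^k\times G^k\longrightarrow G
\]
is not constant on $X\times Y$ for any subsets $X,Y\subset G^k$ with $m$ elements each.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:indep} with $l=2k$, $n=m^2$ and $M=(m^2-1)d$.
Let $I$ be the semialgebraic set of tuples $(c,x_1,\ldots,x_m,y_1,\ldots,y_m)$ in which the $x_i\in G^k$ are distinct, the $y_j\in G^k$ are distinct, and all the values $W_c(x_i,y_j)$ coincide.

Fix the $x_i$ and $y_j$.
The $m^2$ points $(x_i,y_j)$ are distinct, and the corresponding fiber of~$I$ is the preimage under $\Psi$ of the diagonal of~$G^n$, which has codimension~$M$.
Off the critical set of~$\Psi$ this preimage has codimension~$M$, and the critical set itself has codimension at least~$M$.
Hence
\[
\dim I~\leqslant~Nd-(m^2-1)d+2mkd~=~Nd-2kd~.
\]
The projection of $I$ to $G^N$ is thus semialgebraic of positive codimension, and so nowhere dense.
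Any $c\in\Lambda^N$ outside it will do.
\end{proof}

\begin{proposition} \label{prop:transfer}
Let $w$ be as in Lemma~\ref{lem:box}, and let $\mu$ be an $s$-Frostman measure on\/~$G^k$ with $s>0$.
Then the image of $\mu\times\mu$ under $w$ is an $s'$-Frostman measure on\/~$G$ for some $s'>0$.
\end{proposition}
\begin{proof}
We measure distances by the Euclidean norm on matrices, which on compact sets is equivalent to any Riemannian distance.
Let $K\subset G^k$ be a compact semialgebraic set containing the support of~$\mu$.
For $(x_1,\ldots,x_m,y_1,\ldots,y_m)\in K^{2m}$, put
\[
u=\max_{i,j}\|w(x_i,y_j)-w(x_1,y_1)\|~,\qquad
v=\min_{i\neq j}\,\min\bigl(\|x_i-x_j\|,\|y_i-y_j\|\bigr)~.
\]
These functions are continuous and semialgebraic, and by Lemma~\ref{lem:box}, $v$ vanishes wherever $u$ does.
The \L{}ojasiewicz inequality~\cite[Corollary~2.6.7]{BCR} gives constants $L$ and $C$ with $v^L\leqslant Cu$ on~$K^{2m}$.

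Let $B$ be a ball of radius~$r$, let $E=w^{-1}(B)$ and $p=(\mu\times\mu)(E)$.
Choose the $x_i$ and $y_j$ independently according to~$\mu$, and let $P$ be the probability that all $m^2$ pairs $(x_i,y_j)$ lie in~$E$.
Two applications of Jensen's inequality give
\begin{align*}
P~&=~\int\mu\{y: (x_i,y)\in E\text{ for all }i\}^m\,d\mu^m(x_1,\ldots,x_m)\\
&\geqslant~\Bigl(\int\mu\{x:(x,y)\in E\}^m\,d\mu(y)\Bigr)^m~\geqslant~p^{m^2}.
\end{align*}
On the other hand, if all the pairs lie in~$E$, then $u\leqslant2r$.
Two of the $x_i$ or two of the $y_j$ are then within distance $(2Cr)^{1/L}$ of each other.
By the Frostman condition, this has probability $O(r^{s/L})$.
Hence $p=O(r^{s/(Lm^2)})$.
\end{proof}

The same words also turn measures of almost full dimension into absolutely continuous ones.
For compact groups, a result of this kind was obtained by de~Saxc\'e~\cite{Sa1} with Fourier series, and a related mixing inequality for non-compact groups appears in~\cite{BIS}.
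We give a direct proof, patterned on the leftover hash lemma~\cite{ILL}.

\begin{proposition} \label{prop:smooth}
Let $U$ be a relatively compact open neighborhood of\/~$1$ in\/~$G$, and take $l=1$ and $N=4d$ in~\eqref{eq:word}.
There is $\varepsilon>0$ with the following property.
If $\mu$ is a $(d-\varepsilon)$-Frostman measure supported in~$U$, then the image $\nu$ of $\mu^N\times\mu$ under $(c,y)\mapsto W_c(y)$ is absolutely continuous.
\end{proposition}
\begin{proof}
Give $G$ a left-invariant metric, and let $X_v$ be the left-invariant vector field of $v\in\g$.
Let $U_1$ be the $1$-neighborhood of~$U$, and fix a smooth compactly supported function $\chi\geqslant0$ on $G^N$ that equals $1$ on~$U_1^N$.
Let $\varphi$ be a smooth probability density supported in the unit ball of~$\g$.
For small $\delta>0$ and a smooth compactly supported real function $f$ on~$G$ with $|f|\leqslant1$, put
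\[
P_\delta f(g)=\int f(g\exp\delta v)\,\varphi(v)\,dv~,\qquad h=P_\delta f-P_{\delta/2}f~.
\]
Then $|h|\leqslant2$, and $h$ is Lipschitz with constant $O(\delta^{-1})$.
Moreover,
\begin{equation} \label{eq:div}
h=\int (X_vh_v)\,\varphi(v)\,dv~,\quad\text{where}\quad h_v(g)=\int_{\delta/2}^{\delta}f(g\exp tv)\,dt~,
\end{equation}
and $|h_v|\leqslant\delta$.
Implied constants will not depend on $\delta$ or~$f$.

\emph{Step 1.} We show that for some $\beta\in(0,\tfrac12]$, depending only on $G$ and~$U$,
\begin{equation} \label{eq:corr}
\int_{U_1}\int_{U_1}\Bigl|\int\chi(c)\,h(W_c(y))\,h(W_c(y'))\,dc\Bigr|\,dy\,dy'~=~O(\delta^\beta)~.
\end{equation}
Let $D=D(c,y,y')$ be the differential of $c\mapsto(W_c(y),W_c(y'))$, written in left-invariant frames, and put $J=\det(DD^T)\geqslant0$.
This is a real analytic function on the connected manifold $G^N\times G^2$.
It is not identically zero, by Lemma~\ref{lem:indep} with $n=2$ and $M=1$.
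By the standard sublevel estimate for analytic functions, there is $\alpha>0$ such that the part of $\operatorname{supp}\chi\times U_1^2$ where $J\leqslant\rho$ has measure $O(\rho^\alpha)$.

Fix a smooth function $\theta\colon\R\to[0,1]$ that vanishes below $1/2$ and equals $1$ above~$1$.
Split the inner integral in~\eqref{eq:corr} according to $1=\theta(J/\rho)+(1-\theta(J/\rho))$, where $0<\rho<1$.
The second term contributes $O(\rho^\alpha)$ to~\eqref{eq:corr}.
For the first term, consider the vector field $Y_v=D^T(DD^T)^{-1}(v,0)$ in the variable~$c$, defined where $J>0$.
It is mapped to $(X_v,0)$, so
\[
(X_vh_v)(W_c(y))\;h(W_c(y'))~=~Y_v\bigl[h_v(W_c(y))\,h(W_c(y'))\bigr]~.
\]
The coefficients of $Y_v$ are smooth functions divided by~$J$.
Hence the divergence of $\chi\,\theta(J/\rho)\,Y_v$ is $O(\rho^{-2})$, uniformly for $|v|\leqslant1$ and $y,y'\in U_1$.
By~\eqref{eq:div} and integration by parts, the first term is $O(\delta\rho^{-2})$.
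Taking $\rho=\delta^{1/4}$ proves~\eqref{eq:corr} with $\beta=\min(1/2,\alpha/4)$.

\emph{Step 2.} Put $\varepsilon=\beta/(4N+8)$.
Let $F$ be the density of $x\exp(\delta^2v)$, where $x$ and $v$ are independent with laws $\mu$ and $\varphi(v)\,dv$.
It is supported in~$U_1$, and the Frostman condition gives $\|F\|_\infty=O(\delta^{-2\varepsilon})$.
Replacing $\mu$ by $F$ moves each variable by at most~$\delta^2$.
By the Lipschitz bound on~$h$, we get $\int h\,d\nu=A+O(\delta)$, where
\[
A~=~\int\!\!\int h(W_c(y))\,F(c_1)\cdots F(c_N)\,F(y)\,dy\,dc~.
\]
The Cauchy--Schwarz inequality in~$c$, followed by~\eqref{eq:corr}, gives
\[
A^2~\leqslant~\|F\|_\infty^N\int\chi(c)\Bigl(\int h(W_c(y))F(y)\,dy\Bigr)^2dc~=~O\bigl(\|F\|_\infty^{N+2}\,\delta^\beta\bigr)~=~O(\delta^{\beta/2})~.
\]
Thus $\int h\,d\nu=O(\delta^{\beta/4})$.

\emph{Step 3.} Define measures $\nu_\delta$ by $\int f\,d\nu_\delta=\int P_\delta f\,d\nu$.
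They are absolutely continuous and converge weakly to~$\nu$ as $\delta\to0$.
Taking the supremum over~$f$ in Step~2 gives $\|\nu_\delta-\nu_{\delta/2}\|_1=O(\delta^{\beta/4})$.
So the densities of the $\nu_{2^{-j}}$ converge in $L^1(G)$, and $\nu$ is absolutely continuous.
\end{proof}

\section{Dense subgroups of simple Lie groups}

The one deep result that we import is the following.

\begin{theorem}[de Saxc\'e {\cite[Theorem~1.1]{Sa2}}] \label{theo:saxce}
A connected simple real Lie group\/~$G$ has no dense Borel measurable subgroup whose Hausdorff dimension lies strictly between $0$ and\/ $\dim G$.
\end{theorem}

We can now state the first main theorem.

\begin{theorem} \label{theo:simple}
Let\/ $G$ be a centerfree connected simple Lie group, and let $H$ be a dense Souslin subgroup of\/~$G$.
The following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $H=G$.
\item $G$ is generated by $H$ and a countable set.
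\item The traces $\tr\Ad(h)$, $h\in H$, generate\/ $\R$ as a field.
\item The matrix entries of the $\Ad(h)$, $h\in H$, generate\/ $\R$ as a field.
\item $H$ is thick.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b), and (c) implies (d).
The function $\tr\Ad$ is continuous and not constant on the connected group~$G$.
Its values therefore fill an interval, and (a) implies~(c).
Since neither $G$ nor $\R$ is thin, Lemma~\ref{lem:thin} shows that each of (b) and (d) implies~(e).

Now assume (e), say $\dim_HH^k>0$, and choose a countable dense subgroup $\Lambda$ of~$H$.
By (S4), $H^k$ contains the support of an $s$-Frostman measure $\mu$ with $s>0$.
Let $w$ be the map of Lemma~\ref{lem:box}.
Its constants lie in~$\Lambda$, so the compact set $A=w(\operatorname{supp}\mu\times\operatorname{supp}\mu)$ is contained in~$H$.
By Proposition~\ref{prop:transfer} and (S4), $\dim_HA>0$.

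The subgroup $H'=\langle A,\Lambda\rangle$ of~$H$ is dense and $\sigma$-compact, hence Borel.
By Theorem~\ref{theo:saxce}, $\dim_HH'=d$.
Let $U$ and $\varepsilon$ be as in Proposition~\ref{prop:smooth}.
The countably many sets $\lambda(H'\cap U)$, $\lambda\in\Lambda$, cover~$H'$, so $H'\cap U$ also has dimension~$d$.
It therefore contains the support of a $(d-\varepsilon)$-Frostman measure.
The measure $\nu$ of Proposition~\ref{prop:smooth} is then absolutely continuous and carried by~$H'$.
By (S2), $H'$ is open, so $H'=H=G$.
\end{proof}

For a subfield $K$ of~$\R$, let $G(K)$ be the group of elements of~$G$ whose matrix entries lie in~$K$.

\begin{corollary} \label{cor:field}
Let $H$ be a proper Souslin subgroup of\/~$G$. Then one of the following two alternatives holds.
\begin{itemize}
\item $H$ lies in a proper closed subgroup of\/~$G$.
\item $H$ is dense and lies in $G(K)$ for a thin Souslin subfield $K$ of\/~$\R$.
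\end{itemize}
\end{corollary}
\begin{proof}
If $H$ is dense, then it is thin by Theorem~\ref{theo:simple}.
The field $K$ generated by its matrix entries is Souslin by (S1) and thin by Lemma~\ref{lem:thin}.
\end{proof}

\section{Arbitrary Lie groups}

By a \emph{simple quotient} of a connected Lie group we mean a quotient by a closed normal subgroup that is a centerfree connected simple Lie group.
Such a group is simple as an abstract group.
We write $[G,G]$ for the abstract commutator subgroup, which is $\sigma$-compact.

\begin{theorem} \label{theo:gen}
Let\/ $G$ be a connected Lie group and $A$ a Souslin subset of\/~$G$.
Then $A$ generates\/~$G$ if and only if
\begin{enumerate}[\rm(i)]
\item $A$ generates a dense subgroup,
\item the image of $A$ generates the abstract group $G/[G,G]$, and
\item the image of $A$ in every simple quotient of\/~$G$ is thick.
\end{enumerate}
\end{theorem}
\begin{proof}
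Necessity follows from Lemma~\ref{lem:thin}.
For sufficiency we may replace $A$ by the Souslin subgroup $H=\langle A\rangle$, and we use induction on $\dim G$.
The three conditions pass to quotients of~$G$.
They also pass to the preimage of $H$ in the universal covering group, which has the same simple quotients.
So we may assume that $G$ is simply connected and non-trivial.

Suppose first that $G$ is semisimple.
Let $Z$ be its center, and let $\bar H$ be the image of $H$ in $G/Z=S_1\times\cdots\times S_r$, where the $S_i$ are simple.
By Theorem~\ref{theo:simple}, $\bar H$ projects onto~$S_1$.
If $r\geqslant2$, it also projects onto $Q=S_2\times\cdots\times S_r$, by induction.
The group $\bar H\cap S_1$ is normal in~$S_1$, so it is trivial or equal to~$S_1$.
If it were trivial, $\bar H$ would be the graph of a homomorphism $Q\to S_1$.
By (S3) it would be closed and proper, contrary to~(i).
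Hence $HZ=G$ for every $r\geqslant 1$, and $H\supset[H,H]=[G,G]=G$.

Otherwise, a minimal non-zero abelian ideal of the Lie algebra defines a closed normal vector subgroup $V$ of~$G$.
By induction, $HV=G$.
If $V$ is central, then $[H,H]=[G,G]$, and (ii) gives $H=G$.
So assume that $V$ is not central.
Then $V$ is a non-trivial irreducible $G$-module.
The subgroup $H\cap V$ is normalized by $H$ and by~$V$, hence by~$G$.

If $H\cap V$ were trivial, $H$ would be the image of a homomorphic section $G/V\to G$ with Souslin graph.
By (S3) this section would be continuous, so $H$ would be closed and proper, contrary to~(i).
Thus $H\cap V$ contains a non-zero vector, and with it its $G$-orbit, which contains a non-constant path.
The path component of $0$ in $H\cap V$ is a linear subspace, by Yamabe's theorem~\cite{Ya}.
It is non-zero and $G$-invariant, so it equals~$V$.
Therefore $H=G$.
\end{proof}

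\begin{corollary} \label{cor:count}
If a connected Lie group\/ $G$ is generated by a dense Souslin subgroup $H$ and a countable set, then $H=G$.
\end{corollary}
\begin{proof}
The Souslin subgroup $H[G,G]$ has countable index, so it equals $G$ by~(S2).
By Lemma~\ref{lem:thin}, the image of $H$ in every simple quotient is thick.
Now apply Theorem~\ref{theo:gen}.
\end{proof}

This gives the second main theorem.

\begin{theorem} \label{theo:closed}
Let\/ $G$ be a Lie group, not necessarily connected.
Every maximal subgroup of\/~$G$ that is a Souslin set is closed.
In particular, every subgroup that is maximal among the proper Borel subgroups is closed.
\end{theorem}
\begin{proof}
Suppose that $M$ is Souslin and maximal but not closed, so that $M$ is dense.
Then $H=M\cap G_0$ is a dense Souslin subgroup of~$G_0$, normal and of countable index in~$M$.
We have $H\neq G_0$, since otherwise $M$ would be open and hence closed.

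Choose $g\in G_0\setminus H$ and a countable set $R\ni1$ with $M=RH$.
Let $L\subset G_0$ be generated by $H$ and the elements $rgr^{-1}$, $r\in R$.
It contains every $M$-conjugate of~$g$, because
\[
(rh)\,g\,(rh)^{-1}~=~(rhr^{-1})\,(rgr^{-1})\,(rhr^{-1})^{-1}\qquad\text{for } r\in R,\ h\in H~.
\]
So $M$ normalizes~$L$, and $ML$ is a subgroup properly containing~$M$.
By maximality, $ML=G$.
Intersecting with $G_0$ gives $G_0=HL=L$.
Corollary~\ref{cor:count} now yields $H=G_0$, a contradiction.
The last assertion follows from Remark~\ref{rmk:borel}.
\end{proof}

\section{Maximal subgroups of the compact groups}

Let $M$ be a maximal closed subgroup of a compact Lie group~$G$.
In the terminology of~\cite{AFG}, $M$ is of \emph{trivial type} if $M_0=G_0$, of \emph{normal type} if $M_0$ is normal in~$G$ and different from~$G_0$, and of \emph{normalizer type} if $M_0$ is not normal in~$G$.
In the last case $M=N_G(M_0)$.

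\begin{theorem} \label{theo:compact}
The Souslin maximal subgroups of a compact Lie group\/~$G$ are precisely its maximal closed subgroups of trivial type and of normalizer type.
\end{theorem}
\begin{proof}
By Theorem~\ref{theo:closed}, we only have to decide which maximal closed subgroups $M$ are maximal.
\begin{itemize}
\item Trivial type: every subgroup containing $M$ is open, hence closed. So $M$ is maximal.
\item Normal type: $M/M_0$ is finite and $G/M_0$ is uncountable.
For $g\notin M$, the group $\langle M,g\rangle/M_0$ is countable, so $\langle M,g\rangle\neq G$. Thus $M$ is not maximal.
\item Normalizer type: let $H$ be a subgroup properly containing~$M$, so that $H$ is dense.
By Yamabe's theorem, the path component $H_0$ of $1$ in~$H$ is a connected Lie subgroup.
Its Lie algebra $\h$ contains the Lie algebra $\m$ of~$M$.
It is invariant under $\Ad(H)$, hence under $\Ad(G)$, and since $\m$ is not, $\h\neq\m$.
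The center of $G_0$ lies in $N_G(M_0)=M$, so the ideal $\h$ is the sum of the center of the Lie algebra of~$G$ and a compact semisimple ideal.
Therefore $H_0$ is compact, and $MH_0$ is a closed subgroup properly containing~$M$.
Hence $G=MH_0\subset H$, and $M$ is maximal. \qedhere
\end{itemize}
\end{proof}

For a compact connected simple Lie group, the Souslin maximal subgroups are thus exactly the maximal closed subgroups of positive dimension.
These are the normalizers of the non-zero primitive subalgebras, which are known from~\cite{Dy,Go,GR,Ch,Ko}; for the normalizers in the classical groups, see~\cite[Sections~7 and~8]{AFG}.

\begin{example}
Up to conjugacy, $O(2)$ is the only Borel measurable maximal subgroup of $SO(3)$.
Every proper Borel subgroup of $SO(3)$ is finite, or is conjugate into $O(2)$, or lies in $SO(3,K)$ for a thin field~$K$.
\end{example}

It remains to show that some regularity assumption is necessary.
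The construction combines two known ideas: the use of non-archimedean valuations to produce subgroups of countable index, due to Thomas~\cite{Th}, and the argument behind Tits' theorem on unbounded open subgroups~\cite{Pr}.

\begin{theorem} \label{theo:choice}
Every compact connected simple Lie group\/ $G$ has a dense maximal subgroup of countable index.
\end{theorem}
\begin{proof}
By taking preimages, we may assume that $G$ is centerfree.
Then $G=\mathbf G(\R)$ for an adjoint simple algebraic group~$\mathbf G$.
Let $\C_5$ be the completion of an algebraic closure of~$\Q_5$, and let $\mathcal O$ be its valuation ring.
By the axiom of choice there is a field isomorphism $\C\cong\C_5$, which we use to embed $\R$ in~$\C_5$.
The closure of $\R$ in $\C_5$ is a field containing $\Q_5$, and hence $\sqrt{-1}$.
So $\R$ is dense in~$\C_5$.

The group $G$ is dense in $\mathcal G=\mathbf G(\C_5)$ for the $5$-adic topology.
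Indeed, the rational parametrization of the circle shows that each circle subgroup of~$G$ is dense in the group of $\C_5$-points of the corresponding algebraic torus.
These groups are Zariski closed and connected, so they generate a Zariski closed subgroup of~$\mathcal G$.
That subgroup contains~$G$, which is Zariski dense, and so it equals~$\mathcal G$.

View $\mathcal G$ as a Chevalley group, with maximal torus $T$ and root subgroups~$U_\alpha$, and let $\mathcal K$ be its group of $\mathcal O$-points.
This is a proper open subgroup.
It has countable index, because $\mathcal G$ is separable.
The Cartan decomposition $\mathcal G=\mathcal KT\mathcal K$ holds over every finite extension of~$\Q_5$~\cite{IM}, and hence over~$\C_5$, by density and the openness of~$\mathcal K$.

We claim that $\mathcal K$ is maximal in~$\mathcal G$.
A larger subgroup $\mathcal H$ contains an element $t\in T\setminus\mathcal K$, and $|\alpha(t)|>1$ for some root~$\alpha$.
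Conjugating $U_\alpha(\mathcal O)$ by powers of~$t$ gives $U_\alpha\subset\mathcal H$.
The Weyl group has representatives in~$\mathcal K$.
So $\mathcal H$ contains $U_{\pm\gamma}$, and hence $\gamma^\vee(\C_5^\times)$, for every root $\gamma$ conjugate to~$\alpha$.
Every root $\beta$ pairs non-trivially with one of these coroots~$\gamma^\vee$.
The same conjugation argument then gives $U_\beta\subset\mathcal H$ for all~$\beta$, so $\mathcal H=\mathcal G$.

Put $M=G\cap\mathcal K$.
It is a proper subgroup of countable index in~$G$, and it is $5$-adically dense in~$\mathcal K$.
If $M\subsetneq H\subset G$, the $5$-adic closure of $H$ properly contains $\mathcal K$ and thus equals~$\mathcal G$.
So $H$ meets the open coset $g\mathcal K$ for every $g\in G$, which gives $G=HM=H$.
Hence $M$ is maximal.
By (S2), it is not Haar measurable.
In particular it is not closed in the Lie group~$G$, and so it is dense.
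\end{proof}

\begin{remark}
The use of the axiom of choice is unavoidable.
In Solovay's model of ZF with dependent choice, which assumes the consistency of an inaccessible cardinal, all sets of reals are measurable, and every family of non-empty sets of reals indexed by the reals has a Borel selector almost everywhere~\cite[Theorem~1]{So}.
Suppose that in this model $M$ is a dense maximal subgroup of a centerfree connected simple Lie group~$G$, and let $g\notin M$.
Then $G$ is a countable union of sets $f(M^k)$, where $f$ is a word map with the constant~$g$.
One of these sets has positive measure.
By selection and Lusin's theorem, $M^k$ contains a compact set of positive dimension.
So $M$ contains a thick dense $\sigma$-compact subgroup.
For such subgroups, Theorem~\ref{theo:simple} is a statement about real numbers, and it holds in the model because the model has the same reals as a model of ZFC.
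We get $M=G$, a contradiction.
Hence, in Solovay's model, every maximal subgroup of~$G$ is closed.
\end{remark}

\end{document}
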